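\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Theory of Second Order Optical Processes in a Luttinger Liquid
Cut by the Core Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the threshold problem for secondary emission from a repulsive
spinless Tomonaga-Luttinger liquid whose localized core hole
{\em backscatters} the electrons. At the low-energy fixed point, where the
hole cuts the wire, we obtain in closed form the correlation function that
gives the momentum-resolved rate for any hole lifetime $\tau$.
Interference between hole sites is fully included. For large $\tau$ the
{\em hot luminescence} is shared among the harmonics $2mk_F$, and the
intensity of each grows as $\tau/\sqrt{\ln\tau}$. We determine its line
shape, which diverges with exponent $-7/9$ at the plasmon edge and on two
interior ridges. The weight of the sharp {\em Raman} line grows as
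$\tau^{7/9}$. These exponents depend neither on the interaction nor on the
core hole potential.
\end{abstract}

\keywords{A. nanostructures, A. semiconductors, D. optical properties}
\maketitle

The electrons of a clean quantum wire are described at low energy by the
Tomonaga-Luttinger (TL) liquid \cite{haldane}. One of the clearest
differences between this state and a Fermi liquid (FL) is its response to a
defect. Free electrons are partly transmitted, whereas in a repulsive TL
liquid any backscattering grows until the wire is cut in two \cite{kf}.

A localized core hole is such a defect, switched on and off by light. Its
effect on first order processes is well understood: backscattering
contributes the universal value $1/8$ to the Fermi edge exponent
\cite{fes,al,exact}. Less is known about second order processes, namely hot
luminescence (HL) and Raman scattering (RS). Nozi\`eres and Abrahams
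\cite{na} treated free electrons and a single hole site. Zang, Birman and Su
\cite{zbs} included interactions and interference between sites, for a hole
that only scatters forward. They suggested that backscattering would mainly
increase the exponents of the HL and change the prefactor of the RS peak.
Later TL theories \cite{sk,wms} include spin and hole motion but leave out
the hole potential, whose importance is stressed in Ref.~\cite{wms}. In
x-ray scattering the potential has been kept in short-lifetime expansions,
free-fermion determinants and numerical diagonalization \cite{rixs}. To our
knowledge, the problem with interactions, backscattering and interference
has remained unsolved. Our aims are (1) to solve it at the cut-wire fixed
point; (2) to derive the HL line shape and the weight of the RS line; (3) to
compare them with the forward scattering theory and with the FL.

Let us first define the rate. We set $\hbar$ and the plasmon velocity to
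one. The Hamiltonians without a hole and with a hole at $x$ are
\begin{align}
H_0&=\frac1{2\pi}\int dx\,[K(\partial_x\theta)^2+K^{-1}(\partial_x\phi)^2],
\nonumber\\
H(x)&=H_0+V_f\,\partial_x\phi(x)-V_b\cos[2\phi(x)+2k_Fx].
\end{align}
Here $\partial_x\phi/\pi$ is the smooth density, $\phi$ is defined modulo
$\pi$, $K<1$, and $V_b>0$ for an attractive hole. Both ground state energies
are set to zero, so the incident and emitted frequencies $\omega_1,\omega_2$
are measured from threshold. Summing the amplitudes from all hole sites
enforces momentum conservation. Up to a constant,
\begin{equation}
W=\sum_f\Big|\langle f|\psi\,
\frac{e^{-\epsilon H(0)}}{\omega_1+i/2\tau-H(0)}\,\psi^\dagger|0\rangle\Big|^2
\delta(\omega_1-\omega_2-E_f)\,\delta(Q-P_f),
\label{rate}
\end{equation}
where $\psi=\psi_+(0)+\psi_-(0)$ is the electron operator at the hole, $Q$
is the momentum transfer, and $\epsilon$ is a short-time cutoff.

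A final state has $m$ electrons moved from the left to the right branch,
together with right- and left-moving bosons of total energies $E_\pm$. We
write its contribution as $W_m(q,\omega_1,\omega_2)$, where
$q=Q-2mk_F=E_+-E_-$ and $\omega_1-\omega_2=E_++E_-$. Let $\Pi_m$ project on
this sector, and define
\begin{equation}
C_m(T,T';s_+,s_-)=\langle0|D(T')\,\Pi_m\,e^{-s_+E_+-s_-E_-}D(T)|0\rangle,
\qquad D(T)=\psi e^{-TH(0)}\psi^\dagger .
\label{Cdef}
\end{equation}
This function is analytic when its four arguments have positive real parts.
Writing the resolvent in Eq.~(\ref{rate}) as a time integral gives, for
$\mu\ge0$,
\begin{multline}
\int d\omega_1d\omega_2dq\;e^{-i\mu\omega_1-s_+E_+-s_-E_-}\,W_m\\
=2\pi\int_0^\infty dt\,e^{-(t+\mu/2)/\tau}\,
C_m(\epsilon+i\mu+it,\,\epsilon-it;\,s_+,s_-).
\label{transform}
\end{multline}
Negative $\mu$ follows by conjugation. Thus $C_m$ determines the rate for
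every lifetime.

We take one physical input from Refs.~\cite{kf,fes,al,exact}. Well below an
energy $\epsilon^*\propto V_b^{1/(1-K)}$, the hole pins $\phi$, and
$\psi^\dagger$ starts the pinned world line with the end point operator of
lowest dimension. We include in $\phi$ the kink made by the added electron.
The pinned values on the left and right of the hole are then
$-k_Fx\pm\pi\nu/2$, up to a common multiple of $\pi$, where $\nu$ is one
minus the screening charge. The absorption correlator is
\begin{equation}
\langle0|D(T)|0\rangle=T^{-\eta},\qquad
\eta=\tfrac18+\tfrac\kappa2,\qquad \kappa=\nu^2/K ,
\label{eta}
\end{equation}
which also fixes our normalization of $D$. All results below refer to this
fixed point, which describes the wire for
$|\omega_{1,2}|,1/\tau\ll\epsilon^*$.

We can now state the solution. Let
$\vartheta(z)=\theta_1(z|i\ell)/\theta_1'(0|i\ell)$, with quasi-periods
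$\pi$ and $i\pi\ell$, and let
\begin{equation}
w(z)=A_+\frac{\vartheta'(z-z_+)}{\vartheta(z-z_+)}
+A_-\frac{\vartheta'(z-z_-)}{\vartheta(z-z_-)} .
\label{map}
\end{equation}
The derivative $w'$ has four zeros $z_1,\dots,z_4$ per cell. Put
$w_j=w(z_j)$, $b_j=w''(z_j)/2$ and $\vartheta_{ij}=\vartheta(z_i-z_j)$. The
four parameters $\ell$, $A_\pm$, $z_+-z_-$ are fixed by
\begin{equation}
T=w_2-w_1,\quad s_+=w_3-w_2,\quad T'=w_4-w_3,\quad s_+-s_-=-2i(A_++A_-).
\label{periods}
\end{equation}
Then, with $\eta_D$ the Dedekind function,
\begin{gather}
C_m=\frac{(b_1b_2b_3b_4)^{-1/48-\kappa/4}\;Y^\kappa}
{\sqrt2\,(A_+A_-)^{1/12}\,\eta_D(i\ell)}\;
e^{-\pi K\ell m^2+2im\nu\Sigma},
\label{main}\\
Y=\frac{\vartheta_{31}\vartheta_{42}}
{\vartheta_{21}\vartheta_{34}\vartheta_{32}\vartheta_{41}},\qquad
\Sigma=z_2-z_1+z_4-z_3 .\nonumber
\end{gather}
The branch is the one continued from the geometry described next.

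To derive Eq.~(\ref{main}), take $T,T'>0$ and $s_\pm=s\mp iy$. Then
$\sum_me^{2imk_Fy}C_m$ is the path integral with action
$(2\pi K)^{-1}\int(\nabla\phi)^2$ in the presence of two holes a distance
$y$ apart. In the plane $w=(\text{imaginary time})-ix$, their world lines
are the parallel slits $[0,T]$ and $[T+s_+,T+s_++T']$. Slits are a familiar
description of a cut wire \cite{cc}, and the two-slit geometry has been used
for critical Casimir forces \cite{casimir}.

The slit plane is the conformal image of a cylinder
$0<{\rm Im}\,z<\pi\ell/2$, $z\equiv z+\pi$. Since ${\rm Im}\,w$ is constant
on each boundary, reflection makes $w'$ elliptic, with double poles at $z_+$
and $z_-=\bar z_+$. This gives Eq.~(\ref{map}) up to a constant, with
$A_-=\bar A_+$. The last relation in Eq.~(\ref{periods}) holds because
$\vartheta'/\vartheta$ changes by $-2i$ under $z\to z+i\pi\ell$. The tips
$z_1,z_2$ lie on the lower boundary and $z_3,z_4$ on the upper one. The left
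banks of the slits are the intervals $(z_1,z_2)$ and $(z_4,z_3)$. The
Gaussian path integral is a product of three factors.

The first factor comes from the jumps of $\phi$ at the tips. These are
carried by the harmonic function $\nu\,{\rm Im}f$, with
$f=\sum_j(-1)^j\ln\vartheta(z-z_j)$. By Green's theorem its action is
$-(\kappa/2)\sum_j(-1)^j{\rm Re}f(z_j)$, each term being cut off at a
distance $\epsilon_j$ from $z_j$. A fixed cutoff in the physical plane means
$\epsilon_j\propto|b_j|^{-1/2}$. The weight is therefore proportional to
$Y^\kappa\prod_j|b_j|^{-\kappa/4}$.

The second factor comes from the remaining modes on the flat cylinder.
Because ${\rm Re}f$ is single valued, ${\rm Im}f$ has equal averages on the
two boundaries. The averages of $\phi$ differ by $\Delta+\pi n$, with
$\Delta=k_Fy+\nu\Sigma$ and $n$ an integer. This difference is carried by a
linear profile, which has no cross term with ${\rm Im}f$ in the action.
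Including the Dirichlet oscillators and using Poisson summation, we get
\begin{equation}
\frac1{\eta_D(i/\ell)}\sum_ne^{-(\Delta+\pi n)^2/\pi K\ell}
=\frac{\sqrt K}{\eta_D(i\ell)}\sum_me^{-\pi K\ell m^2+2im\Delta}.
\end{equation}
The parameter $k_F$ enters only here, so the $m$th term belongs to $C_m$.

The third factor is the conformal anomaly
$\exp[(24\pi)^{-1}\int(\nabla\chi)^2]$ for the metric
$|dw|^2=e^{2\chi}|dz|^2$ \cite{polyakov}. The slits are straight, so $\chi$
has zero normal derivative on the boundary. We evaluate the integral as in
Ref.~\cite{lm}. Near a singular point the metric is proportional to
$|X|^{2k}|dX|^2$. At a tip $X=(w-w_j)^{1/2}$ and $k=1$; at infinity $X=1/w$
and $k=-2$. Smooth each singularity by a fixed function of $|X|$. Then
$\nabla^2\chi$ is a radial source of strength $2\pi k$. Integrating by parts
and using the mean value property gives a constant times $|dX/dz|^{-k/12}$,
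with half this exponent at a boundary point. The anomaly is thus
proportional to $(A_+A_-)^{-1/12}\prod_j|b_j|^{-1/48}$.

These three factors give Eq.~(\ref{main}) up to a constant. To fix it, take
short slits, $T,T'\ll|s_\pm|$, and keep the first Fourier harmonic of
Eq.~(\ref{map}) on each boundary. This gives
\begin{equation}
A_\pm\simeq\pm\frac{is_\pm}2,\quad
e^{-\pi\ell}\simeq\frac{TT'}{16s_+s_-},\quad
b_1b_2b_3b_4\simeq(TT')^2,\quad Y\simeq1 .
\label{short}
\end{equation}
The required limit $C_0\to(TT')^{-\eta}$ gives the constant $1/\sqrt2$.
Equations (\ref{periods}) and (\ref{main}) are holomorphic in the
parameters. They therefore remain valid along any path on which the $z_j$
stay distinct and $T,T',s_\pm$ keep positive real parts. This completes the
derivation.

As a check, put $s_+=s_-=s$, which removes the interference. The tips then
sit at the half periods, and Eq.~(\ref{main}) reduces to
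\begin{equation}
C_m=[TT'(1-\lambda)]^{-\eta}\,\frac{e^{-\pi K\ell m^2}}{\theta_3(0|i\ell)},
\qquad
\lambda=\frac{TT'}{(T+s)(T'+s)}=\frac{\theta_2^4(0|i\ell)}{\theta_3^4(0|i\ell)} .
\label{collinear}
\end{equation}
For $\nu=0$ this is the known conformal block of four twist fields
\cite{twist}. For $K=1$ the sum over $m$ cancels $\theta_3$ and leaves the
product of powers characteristic of the free-electron problem \cite{na}.

Now let us calculate the HL. Large $\tau$ probes large $t$ in
Eq.~(\ref{transform}). We therefore set
\[
T=\sigma+it,\qquad T'=\sigma'-it,\qquad s_\pm=s\pm d,\qquad
u=s+\sigma+\sigma',
\]
at first with real $\sigma,\sigma'>0$ and $s>|d|$. Define a function $G$ by
\begin{equation}
G(u,d)=r^{-\eta}(\cos\beta)^{1/3-3\eta},\qquad
u=r(\cos\beta+\beta\sin\beta),\qquad d=\frac\pi2\,r\sin\beta,
\label{G}
\end{equation}
with $|\beta|<\pi/2$. At fixed $d$ we have
$\partial u/\partial r=\cos\beta>0$, and $u$ ranges from $|d|$ to infinity,
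so $r$ and $\beta$ are unique. Let $r',\beta'$ be the corresponding values
for $(s,d)$. We claim that for $t\to\infty$ and $m=O(\sqrt{\ln t})$,
\begin{equation}
C_m\simeq G(u,d)\,G(s,d)\sqrt{\frac\pi\Lambda}\,
\exp\Big[-\frac{\pi^2K}{\Lambda}
\Big(m+\frac{\nu(\beta-\beta')}{\pi K}\Big)^2\Big],
\qquad \Lambda\simeq\ln\frac{16t^2}{rr'} .
\label{long}
\end{equation}

To show this, put $\Lambda=\pi/\ell$, $\zeta=z/\ell$ and $a_\pm=A_\pm/\ell$.
Jacobi's imaginary transformation gives
\[
\vartheta(z)=\ell\,e^{-z^2/\pi\ell}F(\zeta),\qquad
F(\zeta)=\sinh\zeta\prod_{n\ge1}
\frac{(1-e^{2\zeta-2n\Lambda})(1-e^{-2\zeta-2n\Lambda})}{(1-e^{-2n\Lambda})^2}.
\]
With $L=F'/F$ we have $L(\zeta+\Lambda)=L(\zeta)+2$ and, up to a constant,
\[
w=a_+L(\zeta-\zeta_+)+a_-L(\zeta-\zeta_-)-2id\zeta/\pi .
\]
For the moment treat $r,r'$ as unknowns, together with $a=it+O(1)$. Using
principal logarithms, parametrize the map by
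\[
a_\pm=\frac12\Big(\frac{id\Lambda}\pi\pm a\Big),\qquad
e^\Lambda=\frac{64a_+a_-}{rr'},\qquad
e^{\pm2\zeta_\pm}=\pm\frac{8a_\pm}r,
\]
and define $\zeta_c$ by $e^{\zeta_c}=-8ia_+/\sqrt{rr'}$. The last relation
in Eq.~(\ref{periods}) holds identically. We have
$\zeta_\pm=\pm\Lambda/4+O(1)$ and $\zeta_c=\Lambda/2+o(1)$. Expanding $L$
for bounded $\zeta$ gives
\begin{align}
w(\zeta)&=-a-\frac r2\cosh2\zeta-\frac{2id}\pi\zeta+o(1),\nonumber\\
w(\zeta_c+\zeta)&=-\frac{r'}2\cosh2\zeta-\frac{2id}\pi\zeta+o(1).
\label{necks}
\end{align}
The critical points are, up to $o(1)$,
\[
\zeta_1=-\frac{i\beta}2,\quad \zeta_4=\frac{i(\pi+\beta)}2,\quad
\zeta_2=\zeta_c-\frac{i\beta'}2,\quad \zeta_3=\zeta_c+\frac{i(\pi+\beta')}2 .
\]
The conditions $w_4-w_1=u+d$ and $w_3-w_2=s+d$ become exactly the relations
in Eq.~(\ref{G}). The condition $w_2-w_1=T$ fixes $a-it$. The limiting
Jacobian in $(r,r',a)$ is $\cos\beta\cos\beta'\ne0$, and the errors are
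holomorphic and locally uniform. Hence for large $t$ the implicit function
theorem gives a continuous family of exact solutions on any compact set of
$\sigma,\sigma',s,d$.

This family is the physical branch. Indeed, for $d=0$ and $\sigma=\sigma'$,
Eq.~(\ref{collinear}) applies with $0<\lambda<1$ for all $t\ge0$, so $\ell$
stays real and tends to zero. In our family $w$ is even at $d=0$, so it is
the same two-sheeted cover, with the tips at the half periods. It has the
same $\ell$, because $1-\lambda\simeq16e^{-\Lambda}$ is one-to-one for large
${\rm Re}\,\Lambda$ and small ${\rm Im}\,\Lambda$.

The factors in Eq.~(\ref{main}) now follow from Eq.~(\ref{necks}) and
$F\simeq\sinh$:
\begin{gather*}
\frac{(A_+A_-)^{-1/12}}{\eta_D(i\ell)}\simeq
\ell^{1/3}\Big(\frac{64}{rr'}\Big)^{1/12},\qquad
b_1b_2b_3b_4\simeq\frac{(rr'\cos\beta\cos\beta')^2}{\ell^8},\\
Y\simeq\frac{e^{\Sigma^2/\pi\ell}}{\ell^2\cos\beta\cos\beta'},\qquad
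\Sigma\simeq i\ell(\beta-\beta').
\end{gather*}
Substitution gives Eq.~(\ref{long}). The Schwarz inequality in
Eq.~(\ref{Cdef}) bounds $C_m$ at complex $\sigma,\sigma',s_\pm$ by its
values at $T'=\bar T$ and real $s_\pm$. Vitali's theorem then extends
Eq.~(\ref{long}) to complex arguments.

Multiply Eq.~(\ref{long}) by $u^\eta\sqrt{\Lambda/\pi}$, and let
$t\to\infty$ and then $\sigma=\sigma'\to\infty$. This shows that $G(s,d)$ is
a limit of Laplace transforms of positive measures on $E_\pm\ge0$, and so is
itself such a transform. Since $G$ is homogeneous and even in $d$,
\begin{equation}
G(u,d)=\int_{-1}^1\frac{\rho(\xi)\,d\xi}{(u+\xi d)^\eta}
=\int_0^\infty\frac{\omega^{\eta-1}d\omega}{\Gamma(\eta)}
\int_{-1}^1d\xi\,\rho(\xi)\,e^{-\omega(u+\xi d)},
\label{rho}
\end{equation}
with $\rho$ an even probability distribution. The variable $\xi$ is the
ratio of momentum to energy of the bosons released when the wire is cut or
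rejoined. Inserting Eqs.~(\ref{long}) and (\ref{rho}) into
Eq.~(\ref{transform}), we obtain for $\tau\to\infty$
\begin{gather}
W_m\simeq2\pi\tau\sqrt{\frac{\pi}{2\ln\tau}}\;
e^{-\pi^2Km^2/(2\ln\tau)}\;
\Theta(\omega_1)\Theta(-\omega_2)\,
\frac{|\omega_1\omega_2|^{\eta-1}}{\Gamma(\eta)^2}\,P(q),
\label{HL}\\
P(q)=\int d\xi\,d\xi'\,\rho(\xi)\rho(\xi')\,
\delta(q-\xi\omega_1-\xi'|\omega_2|).\nonumber
\end{gather}
Inside the logarithms $\tau$ is measured in units of an inverse detuning.
Here and below we drop the factor $e^{-2\epsilon\omega_1}$. By the
continuity theorem for transforms of positive measures, Eq.~(\ref{HL}) holds
after averaging over any fixed resolution, however fine.

It remains to find $\rho$. The function
$S(x)=\int d\xi\,\rho(\xi)(x-\xi)^{-\eta}=G(x,1)$ is given by
\begin{equation}
S=\Big(\frac\pi2\sin\beta\Big)^\eta(\cos\beta)^{1/3-3\eta},\qquad
x=\frac2\pi(\beta+\cot\beta).
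\end{equation}
The standard inversion of this generalized Stieltjes transform is
\begin{equation}
\int_\xi^1\rho(\xi')\,d\xi'=\frac1{2\pi i}\oint dx\,(x-\xi)^{\eta-1}S(x),
\label{inversion}
\end{equation}
where the contour runs from $\xi-i0$ around $x=1$ to $\xi+i0$. To verify it,
note that $(x-\xi)^{\eta-1}(x-\xi')^{-\eta}$ integrates to $2\pi i$ for
$\xi'>\xi$ and to zero for $\xi'<\xi$.

Since $dx/d\beta=-(2/\pi)\cot^2\beta$, the critical values of $x(\beta)$ are
the odd integers. Also, $x$ cannot stay bounded along a path on which
$\beta\to\infty$. Hence $S$ continues analytically through $(-1,1)$ from
either side, and by Eq.~(\ref{inversion}) $\rho$ is analytic there. Near
$x=1$, with $\varphi=\pi/2-\beta$, we have
$x-1=(2/\pi)(\tan\varphi-\varphi)\simeq2\varphi^3/3\pi$. Therefore
\[
S=(3\pi/2)^{1/9}\,3^{-\eta}\,(x-1)^{1/9-\eta}\,[1+\cdots],
\]
where the bracket is a convergent series in $(x-1)^{2/3}$. Term by term,
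Eq.~(\ref{inversion}) gives
\begin{equation}
\rho(\xi)\simeq c_\eta(1-|\xi|)^{-8/9},\qquad
c_\eta=\frac{(3\pi/2)^{1/9}\,3^{-\eta}\,\Gamma(\eta)}
{\Gamma(\frac19)\,\Gamma(\eta-\frac19)} .
\label{edge}
\end{equation}
The amplitude is always positive, because $\eta\ge1/8>1/9$. We can now read
off the features of the HL. Below, $B$ is the beta function.

(i) The spectrum is confined to $|q|\le\omega_1-\omega_2$. At this plasmon
edge $\xi$ and $\xi'$ approach the same end point, and
\begin{equation}
P\simeq c_\eta^2\,B(\tfrac19,\tfrac19)\,|\omega_1\omega_2|^{-1/9}\,
(\omega_1-\omega_2-|q|)^{-7/9}.
\label{plasmonedge}
\end{equation}

(ii) Opposite end points produce ridges at $q=\pm(\omega_1+\omega_2)$. On
both sides of each ridge,
\begin{equation}
P\simeq c_\eta^2\,B(\tfrac19,\tfrac79)\,|\omega_1\omega_2|^{-1/9}\,
|q\mp(\omega_1+\omega_2)|^{-7/9}.
\label{ridge}
\end{equation}
The two contributions add when $\omega_1=-\omega_2$. There are no other
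singularities in $q$.

(iii) The harmonic $m$ has a Gaussian distribution of variance
$\ln\tau/\pi^2K$. Summing over $m$ and integrating over $q$ gives
$2\pi\tau K^{-1/2}|\omega_1\omega_2|^{\eta-1}/\Gamma(\eta)^2$, which is the
usual product of absorption and emission. An optical experiment with
$Q\ll k_F$ sees only the fraction $(\pi K/2\ln\tau)^{1/2}$ of it.

Now we turn to the sharp RS line,
$W_0\supset I(\omega_1,\omega_2)\,\delta(\omega_1-\omega_2-|q|)$. For $q>0$
it comes from all final states with $E_-=0$, whatever the number of
right-moving bosons. Its weight is therefore given by
Eq.~(\ref{transform}) with $C_R=\lim_{s_-\to\infty}C_0(T,T';s,s_-)$. This
limit is elementary:
\begin{gather}
C_R=(TT')^{-\eta}\,(1+p/2)^{1/3}(1-p)^{1/3-3\eta}(1+p)^{-\eta}
(1+2p)^{\eta-1/6},
\label{CR}\\
\lambda=\frac{TT'}{(T+s)(T'+s)}=\frac{p(2+p)^3}{(1+2p)^3},\nonumber
\end{gather}
on the branch with $0<p<1$ for $0<\lambda<1$.

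To derive it, note that a slit on the real axis is covariant under real
M\"obius maps, with weight $\eta/2$ at each tip. The left-moving vacuum, on
which we project, is invariant under these maps. Hence $(TT')^\eta C_R$
depends only on the cross ratio $\lambda$, and we may take $T=T'$ and choose
the overall scale freely. In Eq.~(\ref{map}) put $z_+=0$,
$z_-=-i\pi\ell/2$, $A_+=i\alpha$, $A_-=-ie^{\pi\ell}/4$ and $z=iv$. As
$\ell\to\infty$ we get $s_-\to\infty$ and, up to a constant,
\[
w=\alpha\coth v+\sinh2v .
\]
For large $\alpha$ this joins the physical branch through
Eq.~(\ref{short}), and analyticity covers all $\alpha>2$. Write
$\alpha=\gamma(\gamma-1)$ with $\gamma>2$. Tips 1 and 4 have
$\cosh2v=\gamma$, and tips 2 and 3 have $\cosh2v=1-\gamma$. Thus
\[
w_4=-w_1=(\gamma+1)^{3/2}(\gamma-1)^{1/2},\qquad
w_3=-w_2=\gamma^{1/2}(\gamma-2)^{3/2}.
\]
Setting $\alpha=(1+p)^2/2p$ and using $\vartheta\to\sin$, we find
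\begin{gather*}
T^2=\frac{(2+p)^3}p,\qquad (T+s)^2=\frac{(1+2p)^3}{p^2},\qquad
Y=\frac{2(1+2p)}{(2+p)(1-p^2)},\\
(b_1b_2b_3b_4)^{1/2}=\frac{4(2+p)(1+2p)(1-p)}{p(1+p)},\qquad
\frac{(A_+A_-)^{-1/12}}{\eta_D(i\ell)}\to\Big(\frac4\alpha\Big)^{1/12}.
\end{gather*}
Substitution in Eq.~(\ref{main}) gives Eq.~(\ref{CR}).

At long times $p\to1$. Since $1-\lambda=(1+p)(1-p)^3/(1+2p)^3\simeq su/t^2$,
\[
C_R\simeq2^{-4/9}\,3^{1/2-2\eta}\,(su)^{1/9-\eta}\,t^{-2/9}.
\]
The elastic part of $C_R$ decays as $t^{-2\eta}$ and is negligible. In the
same sense as Eq.~(\ref{HL}), we conclude that
\begin{equation}
I\simeq2\pi\,2^{-4/9}\,3^{1/2-2\eta}\,
\frac{\Gamma(\frac79)}{\Gamma(\eta-\frac19)^2}\;\tau^{7/9}\,
\Theta(\omega_1)\Theta(-\omega_2)\,|\omega_1\omega_2|^{\eta-10/9}.
\label{RS}
\end{equation}

The number $1/9$ has a simple origin. When one direction of motion carries
no energy, two square-root branch points of the map merge into a cube-root
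one, and their charges $\pm\nu$ cancel. What remains is the three-fold twist
field, of known weight $(3-1/3)/24=1/9$. Three-sheeted covers of the kind
behind Eq.~(\ref{CR}) are familiar from permutation orbifolds \cite{lm,af}.

Let us compare with forward scattering \cite{zbs}. There the HL from the
right-moving branch is proportional to $\tau$ and lies entirely at $m=0$.
Its shape is the convolution in Eq.~(\ref{HL}) with
$\rho\propto(1+\xi)^{g_+-1}(1-\xi)^{g_--1}$, where the $g_\pm$ are
nonuniversal and add up to the absorption exponent. No shift of $g_\pm$ can
represent backscattering. It would not produce the factor
$(\ln\tau)^{-1/2}$, and Eq.~(\ref{edge}) has $1/9$ at both ends whatever the
value of $\eta$. Nor does backscattering merely rescale a
lifetime-independent RS peak, as Eq.~(\ref{RS}) shows.

The free Fermi gas provides both a contrast and a check, which we give only
at the level of exponents. There the hole has a fixed scattering matrix
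${\cal S}$ with transmission amplitude $t_0$. Projecting on the left-moving
vacuum amounts to giving the ket and the bra separate left-moving channels,
2 and 3, while they share the right-moving channel 1. The matrix
${\cal S}_{13}^\dagger{\cal S}_{12}$ has determinant one and trace
$|1+t_0|^2-1$. Its eigenvalues are therefore $1$ and $e^{\pm2i\delta}$, with
$\cos\delta=|1+t_0|/2$. The usual x-ray edge rule \cite{nd} then gives
$C_R\sim t^{-2(\delta/\pi)^2}$. For total reflection $\delta=\pi/3$, and we
recover $t^{-2/9}$ without any conformal map. In the free gas this exponent
varies with the hole potential. In the repulsive TL liquid it is fixed.

Our results assume spinless electrons, a static hole, zero temperature and a
linear plasmon dispersion. We have not calculated the crossover at
frequencies of order $\epsilon^*$. In Eqs.~(\ref{plasmonedge}) and
(\ref{ridge}) the limit $\tau\to\infty$ is taken before the singular line is
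approached. This limit is reached only logarithmically, so at moderate
lifetimes Eqs.~(\ref{transform}) and (\ref{main}) should be used directly.

In conclusion, Eq.~(\ref{main}) gives the threshold secondary emission of a
repulsive TL liquid with both backscattering and interference. For a
long-lived hole, the HL at fixed momentum grows as $\tau/\sqrt{\ln\tau}$ and
has singularities of exponent $-7/9$, while the RS line grows as
$\tau^{7/9}$. Unlike the Fermi edge exponent $\eta$, these powers contain no
parameter of the wire or of the hole.

\end{document}
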